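\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb{H}^{3}}
\newcommand{\mcg}{\mathrm{MCG}(S)}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\hatT}{\hat{\mathcal{T}}(S)}
\newcommand{\Tvh}{\overline{\T}^{\mathrm{vh}}}
\newcommand{\VR}{V_{R}}
\newcommand{\VC}{V_{C}}
\newcommand{\Vol}{\mathrm{vol}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\eu}{|\chi(S)|}

\title[Rough triangle inequality via renormalized volume]{Rough triangle inequality and translation lengths on Teichm\"uller space via renormalized volume}
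\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the renormalized volume of quasi-Fuchsian manifolds satisfies the triangle inequality up to an additive error which is linear in the Euler characteristic of the surface.
Hence it stays within a uniform constant of the distance $d_R$ that Masai derived from it.
We then show that every mapping class of every surface of finite type has an orbit along which $d_R$ equals the corresponding multiple of the volume of the mapping torus, up to an error of the same kind.
This sharpens Masai's translation length formula, extends it to reducible mapping classes, and proves a conjecture of Masai--Matsuda for punctured surfaces.
We also draw consequences for the curvature of $d_R$ and for the associated compactification.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a connected oriented surface of finite type (closed or punctured) with $\chi(S)<0$.
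Two points $X,Y$ of the Teichm\"uller space $\T$ determine a quasi-Fuchsian manifold $M(X,Y)$, whose size reflects how far apart they are.
Brock \cite{Br1} proved that the volume $\VC(X,Y)$ of its convex core agrees with the Weil--Petersson (WP) distance up to multiplicative and additive errors.
The renormalized volume $\VR(X,Y)$ is a smooth substitute for $\VC$, see \cite{KS,Sch,GMR}.
For closed $S$ it is symmetric and positive off the diagonal \cite{BBB,BBP}, and one may ask whether it is itself a distance (see Agol's problem \cite[Problem 5.7]{DHM}).

Masai \cite{Mas1} showed that the triangle inequality fails for $\VR$.
He nevertheless used $\VR$ to construct a compactification $\Tvh$ of $\T$ and a possibly asymmetric distance
$$d_R(X,Y):=\sup_{Z\in\T}\bigl(\VR(X,Z)-\VR(Y,Z)\bigr),$$
which is invariant under the mapping class group $\mcg$.
For closed $S$ he proved that $d_R$ is quasi-isometric to the WP distance, and that the translation length of a pseudo-Anosov map with respect to $d_R$ is the volume of its mapping torus.
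His estimates bound $d_R$ from above by $\VR$ only up to a multiplicative constant.
Our first result removes that constant.

\begin{thm}\label{thm.triangle}
For all $X,Y,Z\in\T$ we have
$$\VR(X,Z)\leq\VR(X,Y)+\VR(Y,Z)+1500\,\eu.$$
Equivalently, $\VR\leq d_R\leq\VR+1500\,\eu$ on $\T\times\T$.
\end{thm}
We have not optimized the numerical constants, but the linear order in $\eu$ is optimal (Proposition \ref{prop.sharp}).

For $\psi\in\mcg$, let $M(\psi):=S\times\R/\bigl((x,t)\sim(\psi(x),t+1)\bigr)$ be the mapping torus.
We write $\Vol(M(\psi))$ for the total volume of the hyperbolic pieces of its geometric decomposition.
Our second result strengthens Masai's formula.

\begin{thm}\label{thm.axis}
For every $\psi\in\mcg$ there is a point $X_\psi\in\T$ such that
$$0\leq d_R(X_\psi,\psi^nX_\psi)-|n|\,\Vol(M(\psi))\leq 2100\,\eu\quad\text{for all }n\in\Z.$$
In particular, for every $X\in\T$,
\begin{equation}\label{eq.TL}
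\lim_{n\to\infty}\frac1n\,d_R(X,\psi^nX)=\Vol(M(\psi)).
\end{equation}
\end{thm}

Let us compare this with earlier work.
Formula \eqref{eq.TL} was known for pseudo-Anosov maps of closed surfaces \cite{Mas1}, and the argument, which rests on north-south dynamics, was put in a general framework in \cite{Mas2}.
For pseudo-Anosov maps of punctured surfaces, \eqref{eq.TL} is a conjecture of Masai--Matsuda \cite[Conjecture 7.2]{MM2}.
For a pseudo-Anosov map $\psi$, the difference $\VC(\psi^{-n}X,\psi^nX)-2n\Vol(M(\psi))$ is bounded in $n$ by Brock--Bromberg \cite{BB} and Kojima--McShane \cite{KM} when $S$ is closed, and by Masai--Matsuda \cite{MM1} for the once-punctured torus and the four-punctured sphere.
Those bounds depend on $\psi$ and $X$.
The bound in Theorem \ref{thm.axis} does not depend on $\psi$, so it is informative already for $n=1$.

\begin{coro}\label{cor.one}
For every $\psi\in\mcg$,
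$$\Bigl|\inf_{X\in\T}\VR(X,\psi X)-\Vol(M(\psi))\Bigr|\leq2100\,\eu.$$
\end{coro}
This is an additive counterpart of Brock's multiplicative comparison between WP translation distance and volume \cite{Br2}.

We give two further applications for closed $S$.
The space $(\T,d_R)$ is not CAT(0), even up to additive error (Corollary \ref{cor.cat}), which answers a question in \cite[\S 8]{Mas1}.
The points of $\Tvh$ are determined by their volume horofunctions, and these are horofunctions of $d_R$ up to a uniform error (Theorem \ref{thm.cpt}).

\subsection{Random tessellations and boundary terms}
Both theorems come from one method of comparing volumes.
It shows that a hyperbolic product region whose two ends are parametrized by $X$ and $Y$ with small energy has volume close to $\VR(X,Y)$ (Theorem \ref{thm.compare}).

The method is a variant of Thurston's smearing \cite[Chapter 6]{Th} and Gromov's diffusion of chains \cite{Gr}.
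We tile $\HH$ by regular ideal tetrahedra in a random position and move their vertices equivariantly.
No tetrahedron can gain volume in this way.
Volumes of manifolds with boundary have been compared with simplicial volume before, see \cite{AST,FP}.
The volume cocycle of Kleinian groups was studied by Soma \cite{So}, and Bertolotti--Frigerio \cite{BF} expressed the simplicial volume of a mapping torus as a stable filling norm.
What we need in addition is the sharp constant $1$ in front of the volume \emph{together with} a boundary term which is linear in $\eu$.
We get both by regarding the tiling as a Lipschitz map to a space of probability measures, where boundary terms are controlled by the Dirichlet energy.
Neither geometric inflexibility nor the ending lamination theorem is used.

\subsection{Organization of the paper}
In \S\ref{sec.pre} we collect the results that we quote, and compute $\VR$ on nodal surfaces.
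Random maps are introduced in \S\ref{sec.random} and applied to the comparison of volumes in \S\ref{sec.compare}.
Theorems \ref{thm.triangle} and \ref{thm.axis} and their consequences are proved in \S\ref{sec.dist}.
Some open problems are listed in \S\ref{sec.q}.

\section{Preliminaries for renormalized volume}\label{sec.pre}
All complex structures below are smooth, of finite conformal type, and compatible with the orientation.

\subsection{Schwarzian derivatives and volumes}
Let $X,Y\in\T$, let $u:\D\to X$ be a holomorphic universal covering, and let $\kappa$ be a Beltrami coefficient on $X$ representing $Y$.
Reflect $u^*\kappa$ to the exterior of the unit disk $\D$, extend it by zero on $\D$, and solve the Beltrami equation.
The Schwarzian derivative of the solution on $\D$ descends to a holomorphic quadratic differential $q_Y(X)$ on $X$.
Its hyperbolic sup norm is at most $3/2$ by Nehari's inequality, and so $\|q_Y(X)\|_1\leq3\pi\eu$.

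The function $\VR$ is symmetric and $\mcg$-invariant, and we normalize it by $\VR(X,X)=0$.
It is then determined by the variation formula
\begin{equation}\label{eq.var}
\frac{d}{dt}\VR(X_t,Y)=-\mathrm{Re}\int_{X_t}q_Y(X_t)\,\dot X_t .
\end{equation}
See \cite{KS,KM} for closed surfaces, and \cite{GMR} and \cite[Theorem 2.4]{MM2} for punctured ones.
The sign depends on conventions and plays no role here.
By \eqref{eq.var} and Nehari's inequality, $\VR$ is Lipschitz in each variable for the WP distance, with a constant depending only on $S$.

\begin{thm}[\cite{Sch,BBB}]\label{thm.VC}
If $S$ is closed, then $\VC-6\pi\eu\leq\VR\leq\VC$.
\end{thm}
Indeed, it is shown in \cite{BBB} that $\VC-L/2\leq\VR\leq\VC-L/4$ and $L\leq6\pi|\chi(\partial M)|=12\pi\eu$, where $L$ is the length of the bending lamination of $M=M(X,Y)$.

\subsection{Nodal surfaces}
The WP completion $\hatT$ is the union of the strata $\mathcal T_\sigma=\prod_\Sigma\mathcal T(\Sigma)$.
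Here $\sigma$ runs over the (possibly empty) multicurves on $S$, and $\Sigma$ over the components of $S\setminus\sigma$, regarded as punctured surfaces.
Being Lipschitz, $\VR$ extends continuously to $\hatT\times\hatT$.

Let $J$ be a complex structure on $S\setminus\sigma$ representing $X\in\mathcal T_\sigma$.
By \emph{plumbing} the nodes with parameters tending to zero, one gets complex structures $J^k$ on $S$ which agree with $J$ on any given compact subset of $S\setminus\sigma$ for large $k$.
They converge to $X$ in $\hatT$, and their hyperbolic metrics converge to that of $J$ smoothly on compact subsets of $S\setminus\sigma$.
See \cite{Masur,Wol1,Wol2}.

Continuity of $\VR$ under degenerations is studied in \cite{GMR,VP}.
We give a direct proof of the statement that we need.

\begin{lem}\label{lem.add}
For $X,Y\in\mathcal T_\sigma$ we have $\VR(X,Y)=\sum_\Sigma\VR(X_\Sigma,Y_\Sigma)$.
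\end{lem}
\begin{proof}
Choose a smooth path $J_t$, $0\leq t\leq1$, of complex structures on $S\setminus\sigma$ which is independent of $t$ outside a compact set $P$, and which represents a path $X_t$ from $Y$ to $X$.
This is possible since a diffeomorphism of punctured surfaces can be isotoped to be conformal near the punctures.
Plumbing all the $J_t$ in the same way outside $P$, we get paths $X_t^k$ in $\T$.
The Beltrami differential $\dot X_t^k$ is supported in $P$, where it equals $\dot X_t$.
Hence
$$\VR(X_1^k,X_0^k)=-\int_0^1\mathrm{Re}\int_Pq_{X_0^k}(X_t^k)\,\dot X_t\,dt .$$
The inner integral is bounded uniformly in $k$ and $t$ by Nehari's inequality.
By dominated convergence, it suffices to show that for fixed $t$ and $\Sigma$, the differentials $q_{X_0^k}(X^k_t)$ converge to $q_{Y_\Sigma}((X_t)_\Sigma)$ locally uniformly on $\Sigma$.

Let $u_k:\D\to X_t^k$ and $u:\D\to(X_t)_\Sigma$ be the universal coverings normalized by the same point and direction in $\Sigma$.
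As the hyperbolic metrics converge, $u_k\to u$ smoothly on compact sets.
Let $\kappa$ be the Beltrami coefficient of $J_0$ with respect to $J_t$.
It is supported in $P$, and it also represents $X_0^k$ on $X_t^k$.
The coefficients $u_k^*\kappa$ are bounded by $\|\kappa\|_\infty<1$ and converge pointwise to $u^*\kappa$.
Therefore the normalized solutions of the associated Beltrami equations converge locally uniformly \cite{AB}, and so do their Schwarzian derivatives on $\D$.
\end{proof}

\begin{notation*}
If $S$ has punctures, let $S^+$ be the closed surface obtained by joining two copies of $S$ at corresponding punctures.
Thus $S^+\setminus\sigma^+=S\sqcup S$ as oriented surfaces, for a multicurve $\sigma^+$.
For $X\in\T$ put $X^+:=(X,X)\in\mathcal T_{\sigma^+}$.
By Lemma \ref{lem.add},
\begin{equation}\label{eq.double}
\VR(X^+,Y^+)=2\VR(X,Y),\qquad\text{while}\qquad\chi(S^+)=2\chi(S).
\end{equation}
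\end{notation*}

\subsection{Minimal fibers}
By Thurston's theorem, the mapping torus of a pseudo-Anosov map has a complete hyperbolic metric of finite volume.

\begin{thm}\label{thm.minimal}
Let $\phi\in\mcg$ be pseudo-Anosov.
The fiber of $M(\phi)$ is isotopic to a properly embedded minimal surface.
This surface has finite conformal type and area at most $2\pi\eu$.
\end{thm}
The fiber is incompressible and non-separating, so existence follows from \cite{FHS} and \cite[Theorem 5.1]{HS} in the closed case, and from \cite{Ru} and \cite[\S 6]{CHMR} in the cusped case.
The total curvature is $2\pi\chi(S)$, by the Gauss--Bonnet theorem and by \cite{CHR} (see also \cite[Theorem 2]{CHMR}) respectively.
The curvature is at most $-1$ by the Gauss equation, which gives the area bound.
Finiteness of the conformal type is Huber's theorem for complete surfaces of finite total curvature.

\section{Random maps via ideal tessellations}\label{sec.random}
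We write $G=\mathrm{PSL}(2,\mathbb C)$, $I=[0,1]$, and $v_3=1.0149\ldots$ for the volume of the regular ideal tetrahedron.

\subsection{A volume form on the space of measures}
Let $c(\xi_0,\dots,\xi_3)$ be the signed volume of the ideal tetrahedron with vertices $\xi_i\in\partial\HH$.
It is zero if two vertices coincide.
Recall that $c$ is a $G$-invariant alternating Borel function, that $|c|\leq v_3$, and that $\sum_{i=0}^4(-1)^ic(\xi_0,\dots,\hat\xi_i,\dots,\xi_4)=0$.
We extend $c$ multilinearly to finitely supported signed measures.

\begin{notation*}
Let $\Delta$ be the convex set of finitely supported probability measures on $\partial\HH$, equipped with the $\ell^1$-norm $\|\cdot\|$.
A \emph{face} of $\Delta$ is the simplex of measures supported in a given finite set.
Its tangent vectors are signed measures of total mass zero.
On each face we define a $3$-form $\omega$ by
$$\omega_m(u_1,u_2,u_3):=6\,c(m,u_1,u_2,u_3).$$
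\end{notation*}
These forms are compatible with inclusions of faces and with the action of $G$, and
\begin{equation}\label{eq.bound}
|\omega_m(u_1,u_2,u_3)|\leq6v_3\|u_1\|\|u_2\|\|u_3\|.
\end{equation}

\begin{lem}\label{lem.omega}
The form $\omega$ is closed.
For $m_0,\dots,m_3\in\Delta$, its pullback to the standard $3$-simplex under $(t_i)\mapsto\sum t_im_i$ is $6\,c(m_0,\dots,m_3)\,dt_1\wedge dt_2\wedge dt_3$.
\end{lem}
\begin{proof}
We have $d\omega(u_0,\dots,u_3)=24\,c(u_0,\dots,u_3)$.
Integrate the cocycle identity against $m\otimes u_0\otimes\dots\otimes u_3$.
Since $m$ has mass one and each $u_i$ has mass zero, only the term $c(u_0,\dots,u_3)$ survives, and hence it vanishes.
The second claim is the identity
$c(\sum t_im_i,m_1-m_0,m_2-m_0,m_3-m_0)=c(m_0,\dots,m_3)$, which holds because $c$ is alternating.
\end{proof}

\subsection{Random maps and heights}
\begin{defi}
Let a group $\Gamma$ act smoothly on a manifold $U$, and let $\rho:\Gamma\to G$ be a homomorphism.
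A \emph{$\rho$-equivariant random map} $\mu:U\to\Delta$ consists of a probability space $\mathcal O$ with a measure preserving $\Gamma$-action, and maps $\mu^o:U\to\Delta$ for $o\in\mathcal O$, such that
\begin{itemize}
\item $\mu^{\gamma o}(\gamma x)=\rho(\gamma)\mu^o(x)$ for all $\gamma\in\Gamma$;
\item on each compact subset of $U$, every $\mu^o$ takes values in a face and is Lipschitz, with a constant independent of $o$;
\item $\mu^o(x)=\sum_{j\in\mathbb N}a_j(o,x)\delta_{\xi_j(o)}$ for some measurable functions $a_j$ and $\xi_j$.
\end{itemize}
We denote by $\EE\mu^*\omega$ the average over $o$ of the forms $(\mu^o)^*\omega$, which are defined almost everywhere.
It is a locally bounded, measurable, $\Gamma$-invariant $3$-form.
\end{defi}

We use Stokes' theorem and the chain rule for Lipschitz maps.
In particular, if $F$ is a locally Lipschitz map between $3$-manifolds, then $(\mu^o\circ F)^*\omega=F^*((\mu^o)^*\omega)$ almost everywhere.
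Here both sides are zero where $dF$ is singular, and on the remaining set the preimage of a null set is null.

For the rest of this subsection $S$ is closed, $\Gamma=\pi_1(S)$, and $\rho:\Gamma\to G$ is arbitrary.
A $\rho$-equivariant random map on the universal cover $\tilde S$ is called a \emph{random surface}, and one on $\tilde S\times I$ is called a \emph{random homotopy}.
For a random homotopy $\Phi$, we write $\Phi_t:=\Phi(\cdot,t)$ and
$$\Vol(\Phi):=\int_{S\times I}\EE\Phi^*\omega.$$
Fix $\xi_*\in\partial\HH$ and a smooth compactly supported function $\theta\geq0$ on $\tilde S$ with $\sum_\gamma\theta\circ\gamma=1$.
Then $\mu_*(x):=\sum_\gamma\theta(\gamma^{-1}x)\delta_{\rho(\gamma)\xi_*}$ is a $\rho$-equivariant map $\tilde S\to\Delta$.

\begin{defi}
The \emph{height} $h(\mu)$ of a random surface $\mu$ is the volume of the random homotopy $(1-t)\mu_*+t\mu$.
\end{defi}

\begin{lem}\label{lem.height}
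For every random homotopy $\Phi$, we have $\Vol(\Phi)=h(\Phi_1)-h(\Phi_0)$.
\end{lem}
\begin{proof}
On $W=\tilde S\times I\times I$ put $\Psi^o(x,t,s):=(1-s)\mu_*(x)+s\Phi^o(x,t)$.
As $\omega$ is closed,
$$\int_{\partial W}\theta\,(\Psi^o|_{\partial W})^*\omega=\int_Wd\theta\wedge(\Psi^o)^*\omega.$$
Now average over $o$.
The averaged forms are $\Gamma$-invariant, so we may integrate over a fundamental domain after replacing $\theta$ by $\sum_\gamma\theta\circ\gamma=1$.
The right side becomes zero.
On the left side, the face $s=0$ contributes zero since $\Psi$ does not depend on $t$ there.
The other three faces contribute $\pm(h(\Phi_0)+\Vol(\Phi)-h(\Phi_1))$.
\end{proof}

Let $J$ be a complex structure on a surface and choose a conformal metric.
For a locally Lipschitz map $f$ from the surface to $\Delta$ or to a Riemannian manifold, let $e(f)(x)$ be the mean of $\|df(v)\|^2$ over the unit vectors $v$ at $x$.
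The \emph{energy} $E_J(f):=\int e(f)\,dA$ does not depend on the conformal metric.
For a conformal immersion in a Riemannian manifold it is the area.
For a random surface we put $E_J(\mu):=\int_S\EE\, e(\mu^o)\,dA$.

The next lemma says that a point of $\T$ determines the height up to an error bounded by the energy.

\begin{lem}\label{lem.energy}
Let $J$ and $J'$ represent the same point of $\T$.
Then any two $\rho$-equivariant random surfaces $\mu,\mu'$ satisfy
$$|h(\mu)-h(\mu')|\leq3v_3\bigl(E_J(\mu)+E_{J'}(\mu')\bigr).$$
\end{lem}
\begin{proof}
Let $f_t$ be a smooth isotopy of $S$ with $f_0=\mathrm{id}$ and $f_1^*J'=J$, and let $\tilde f_t$ be its lift starting at the identity.
The random homotopy $\mu'\circ\tilde f_t$ factors through a surface, so it has volume zero.
By Lemma \ref{lem.height} we may replace $\mu'$ by $\mu'\circ\tilde f_1$ and assume that $J=J'$.
We may also assume that $\mu$ and $\mu'$ are defined over the same probability space, since passing to the product changes neither heights nor energies.

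Put $\Phi_t:=(1-t)\mu+t\mu'$ and omit $o$ from the notation.
For a unit vector $v$ on $\tilde S$,
\begin{align*}
|\Phi^*\omega(\partial_t,v,Jv)|&=6\,|c(\Phi_t,\mu'-\mu,d\Phi_t(v),d\Phi_t(Jv))|\\
&=6\,|c(\mu,\mu',d\Phi_t(v),d\Phi_t(Jv))|\\
&\leq3v_3\bigl(\|d\Phi_t(v)\|^2+\|d\Phi_t(Jv)\|^2\bigr).
\end{align*}
The left side does not depend on $v$.
Averaging over $v$ and using convexity, we bound it by $6v_3\,e(\Phi_t)\leq6v_3\bigl((1-t)e(\mu)+t\,e(\mu')\bigr)$.
Integrate over $t$, $o$ and $S$, and apply Lemma \ref{lem.height}.
\end{proof}

\subsection{Two random maps on hyperbolic space}
The reflections in the faces of a regular ideal tetrahedron generate a locally finite tessellation of $\HH$.
Its stabilizer $\Lambda<G$ is a lattice which acts transitively on the tiles.
We regard $G/\Lambda$, with its invariant probability measure, as the space of all such tessellations.

\begin{lem}\label{lem.lambda}
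There is a $G$-equivariant random map $\lambda:\HH\to\Delta$ over $G/\Lambda$ such that every $\lambda^o$ is $\sqrt3$-Lipschitz and $\EE\lambda^*\omega=\dvol$.
\end{lem}
\begin{proof}
Take a tile of $o\in G/\Lambda$ with positively ordered vertices $\xi_0,\dots,\xi_3$.
In the Klein model centered at its center, the $\xi_i$ are the unit vectors of a regular Euclidean tetrahedron.
Its barycentric coordinates are $t_i(x)=(1+3\langle x,\xi_i\rangle)/4$, and we set $\lambda^o(x):=\sum t_i(x)\delta_{\xi_i}$ on the tile.
This definition is natural under all isometries, including the reflections in the faces.
So the definitions on adjacent tiles agree, and $\lambda$ is equivariant.
Measurability follows by enumerating the vertices with a Borel section of $G\to G/\Lambda$.

For a vector $v$ of Euclidean length $|v|$ we have $\sum\langle v,\xi_i\rangle^2=\frac43|v|^2$.
Hence $\|d\lambda^o(v)\|=\frac34\sum|\langle v,\xi_i\rangle|\leq\sqrt3\,|v|$.
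The Lipschitz bound follows, as the Klein metric dominates the Euclidean one.

Write $(\lambda^o)^*\omega=j^o\,\dvol$.
By Lemma \ref{lem.omega}, on each tile
\begin{equation}\label{eq.j}
j^o\,\dvol=6v_3\,dt_1\wedge dt_2\wedge dt_3.
\end{equation}
Thus $j^o>0$, and its integral over a tile is $v_3$, the volume of the tile.
For $o=g\Lambda$ we have $j^o(x)=j^\Lambda(g^{-1}x)$, and $g^{-1}x$ is uniformly distributed in $\Lambda\backslash\HH$.
Therefore $\EE j^o(x)=1$.
\end{proof}

We now replace the vertices by measures adapted to another representation.
The point is that the Lipschitz constant stays bounded as the volume bound becomes sharp.

\begin{lem}\label{lem.mu}
Let $H<G$ be discrete and torsion-free, let $\rho:H\to G$ be any homomorphism, and let $\eta>0$.
There is a $\rho$-equivariant random map $\mu:\HH\to\Delta$ over $G/\Lambda$ such that every $\mu^o$ is $(\sqrt3+\eta)$-Lipschitz and $|\EE\mu^*\omega|\leq(1+\eta)\,\dvol$.
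\end{lem}
\begin{proof}
Let $D$ be a Dirichlet domain of $H$, let $B_x$ be the unit ball around $x$, and fix $\xi_*\in\partial\HH$.
The map
$$p(x):=\sum_{\gamma\in H}\frac{\Vol(B_x\cap\gamma D)}{\Vol(B_x)}\,\delta_{\rho(\gamma)\xi_*}$$
is $\rho$-equivariant and sends compact sets into faces.
It is $L$-Lipschitz for a universal $L$, since $\|p(x)-p(y)\|\leq\Vol(B_x\triangle B_y)/\Vol(B_x)$.

Let $r_{x,\xi}$ be the unit speed ray from $x$ to $\xi\in\partial\HH$.
For $T>0$ put
$$p_\xi(x):=\frac1T\int_0^Tp(r_{x,\xi}(s))\,ds\in\Delta.$$
Moving $x$ by a length $a$ along the geodesic through $\xi$ changes $p_\xi(x)$ by at most $2a/T$.
Moving it by a length $a$ along a horosphere centered at $\xi$ changes $p_\xi(x)$ by at most $\frac1T\int_0^TLae^{-s}ds\leq La/T$.
Hence $p_\xi$ is $\tau$-Lipschitz, where $\tau:=(2+L)/T$.

On a tile of $o$ with vertices $\xi_i$, define $\mu^o(x):=\sum t_i(x)p_{\xi_i}(x)$.
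This is a $\rho$-equivariant random map, and inside the tile
$$d\mu^o(v)=\sum dt_i(v)\,p_{\xi_i}(x)+\sum t_i(x)\,dp_{\xi_i}(v).$$
For a unit vector $v$, the two sums have norm at most $\sqrt3$ and $\tau$ respectively.
Evaluate $(\mu^o)^*\omega$ on an orthonormal frame and expand.
By Lemma \ref{lem.omega}, the term involving only the first sum is the value of
$6\,c(p_{\xi_0}(x),\dots,p_{\xi_3}(x))\,dt_1\wedge dt_2\wedge dt_3$.
Its absolute value is at most $j^o(x)$, by \eqref{eq.j} and $|c|\leq v_3$.
By \eqref{eq.bound}, the remaining terms add up to at most $6v_3\bigl((\sqrt3+\tau)^3-3\sqrt3\bigr)$.
Since $\EE j^o=1$, it suffices to take $T$ large.
\end{proof}

\section{Comparison of volumes via random maps}\label{sec.compare}
\subsection{Slabs}
The following notion includes both convex cores and regions between two fibers in the cyclic cover of a mapping torus.

\begin{defi}
Let $X,Y\in\T$.
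A \emph{slab} from $X$ to $Y$ consists of complex structures $J_0,J_1$ representing $X,Y$, and a proper, locally Lipschitz homotopy equivalence $F:S\times I\to N$ to a complete oriented hyperbolic $3$-manifold, such that
\begin{itemize}
\item the loops around the punctures of $S$ are parabolic in $N$,
\item $F^*\dvol\geq0$ almost everywhere, and
\item $\Vol(F):=\int_{S\times I} F^*\dvol$ and $E(F):=E_{J_0}(F_0)+E_{J_1}(F_1)$ are finite.
\end{itemize}
For $X,Y\in\mathcal T_\sigma$, a slab from $X$ to $Y$ is a choice of a slab from $X_\Sigma$ to $Y_\Sigma$ for each component $\Sigma$ of $S\setminus\sigma$.
Its volume and energy are the sums over the components.
\end{defi}

\begin{lem}\label{lem.core}
For any $X,Y\in\T$ there is a slab $F$ from $X$ to $Y$ with $\Vol(F)=\VC(X,Y)$ and $E(F)\leq16\pi\eu$.
\end{lem}
\begin{proof}
Identify the union of $M(X,Y)$ and its conformal boundary with $S\times I$ by a diffeomorphism compatible with the marking, and orient $M(X,Y)$ accordingly.
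Let $F$ be the nearest point retraction onto the convex core, see \cite{EM}.
It is induced by the retraction $r$ of the closed ball onto the convex hull $C$ of the limit set.
As $r$ is continuous and fixes the limit set, $F$ is proper.

The local Lipschitz constant of $r$ at $x\in\HH$ is at most $1/\cosh d(x,C)$.
Near a point of the domain of discontinuity this is $O(1-|x|)$ in the ball model, so $F$ is locally Lipschitz up to the boundary.
It is the identity on the core and sends the complement to a null set.
Hence $F^*\dvol\geq0$ and $\Vol(F)=\VC(X,Y)$.

Finally, the nearest point retraction of a simply connected domain is $2$-Lipschitz for the Poincar\'e metric \cite[Theorem 3.1]{EMM}.
So each of $F_0$ and $F_1$ has energy at most $4\cdot2\pi\eu$.
\end{proof}

\subsection{From slabs to random homotopies}
\begin{prop}\label{prop.slab}
Let $S$ be closed, let $F$ be a slab from $X\in\mathcal T_\sigma$ to $Y\in\mathcal T_\sigma$, and let $\epsilon>0$.
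There are complex structures $J_0',J_1'$ on $S$, within WP distance $\epsilon$ of $X,Y$ and equal to $J_0,J_1$ if $\sigma=\emptyset$, with the following properties.
Call a random homotopy $\Phi$ \emph{admissible} if
$$E_{J_0'}(\Phi_0)+E_{J_1'}(\Phi_1)\leq3E(F)+\epsilon.$$
\begin{enumerate}
\item For every $\rho:\pi_1(S)\to G$, there is an admissible $\rho$-equivariant $\Phi$ with $\Vol(\Phi)\leq\Vol(F)+\epsilon$.
\item For some $\rho:\pi_1(S)\to G$, there is an admissible $\rho$-equivariant $\Phi$ with $\Vol(\Phi)\geq\Vol(F)-\epsilon$.
\end{enumerate}
\end{prop}
\begin{proof}
First we assemble the holonomies of the components of $F$.
The group $\Gamma=\pi_1(S)$ splits as a graph of groups along $\sigma$.
Each edge generator is parabolic in both adjacent holonomies, and all parabolic elements are conjugate in $G$.
So we can conjugate the holonomies to agree along the edges of a maximal tree, and send each stable letter to an element conjugating the two relevant parabolics.
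This defines $\rho_F:\Gamma\to G$, which is discrete and faithful on each vertex group.
The slab lifts to a $\rho_F$-equivariant map $\tilde F:(\tilde S\setminus\tilde\sigma)\times I\to\HH$, where $\tilde\sigma$ is the preimage of $\sigma$.
We let $\Gamma$ act on $G/\Lambda$ through $\rho_F$.

Next we define a $\rho$-equivariant random map $\Psi$ on $(\tilde S\setminus\tilde\sigma)\times I$.
Fix $0<\eta<1/10$.
For (2), put $\rho=\rho_F$ and $\Psi=\lambda\circ\tilde F$.
For (1), choose a lift $\tilde\Sigma$ of each component $\Sigma$, with stabilizer $\Gamma_\Sigma$.
Let $\mu$ be given by Lemma \ref{lem.mu} for the group $\rho_F(\Gamma_\Sigma)$ and the homomorphism $\rho\circ(\rho_F|_{\Gamma_\Sigma})^{-1}$.
Put $\Psi=\mu\circ\tilde F$ on $\tilde\Sigma\times I$ and extend equivariantly.
Then
\begin{equation}\label{eq.psi}
|\EE\Psi^*\omega|\leq(1+\eta)F^*\dvol\ \text{ in case (1)},\qquad\EE\Psi^*\omega=F^*\dvol\ \text{ in case (2)}.
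\end{equation}
If $\sigma=\emptyset$, take $\Phi=\Psi$.
Its ends have total energy at most $(\sqrt3+\eta)^2E(F)$, so we are done by taking $\eta$ small.

If $\sigma\neq\emptyset$, we cut $\Psi$ off near $\sigma$.
Let $A$ be a union of disjoint open annuli around the curves of $\sigma$.
Each component $\tilde A$ of its preimage in $\tilde S$ has cyclic stabilizer, and every element of $G$ fixes a point of $\partial\HH$.
So there is a $\rho$-equivariant assignment $\tilde A\mapsto\xi_{\tilde A}\in\partial\HH$.
Fix a point in each component of the target $N$ of $F$, and let $N_R$ be the open $R$-neighborhood of these points.
Let $\zeta:N\to[0,1]$ be a $1/R$-Lipschitz function equal to $1$ on $N_R$ and to $0$ outside $N_{2R}$.
We take $R\geq2/\eta$ so large that $F((S\setminus A)\times I)\subset N_R$.
As $F$ is proper, $\zeta\circ F$ is supported in $P\times I$ for a compact set $P\subset S\setminus\sigma$.
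We extend it by zero over $\sigma\times I$, lift it to $\tilde S\times I$, and define
$$\Phi:=(\zeta\circ F)\,\Psi+(1-\zeta\circ F)\,\delta_{\xi_{\tilde A}}\quad\text{on each }\tilde A\times I,$$
and $\Phi:=\Psi$ elsewhere.
This is a $\rho$-equivariant random homotopy.

Away from $\tilde\sigma\times I$, each $\Phi^o$ is locally the composition of $\tilde F$ with a map of Lipschitz constant at most $\sqrt3+\eta+2/R\leq\sqrt3+2\eta<2$.
By \eqref{eq.bound}, we get $|\EE\Phi^*\omega|\leq48v_3F^*\dvol$.
Since $\Phi=\Psi$ over $F^{-1}(N_R)$,
$$\Bigl|\Vol(\Phi)-\int\EE\Psi^*\omega\Bigr|\leq(48v_3+2)\int_{F^{-1}(N\setminus N_R)}F^*\dvol.$$
The right side tends to $0$ as $R\to\infty$, because $\Vol(F)$ is finite.
Together with \eqref{eq.psi}, this gives the volume bounds for small $\eta$ and large $R$.
These choices, and hence $P$, do not depend on $\rho$.

Finally, let $J_i'$ be a plumbing of $J_i$ which agrees with $J_i$ near $P$ and is within WP distance $\epsilon$ of it.
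The maps $\Phi_i^o$ are locally constant outside the preimage of $P$.
Hence $E_{J_0'}(\Phi_0)+E_{J_1'}(\Phi_1)\leq(\sqrt3+2\eta)^2E(F)$, and $\Phi$ is admissible for small $\eta$.
\end{proof}

\subsection{The volume of a slab}
\begin{thm}\label{thm.compare}
Let $S$ be of finite type and $X,Y\in\T$.
Every slab $F$ from $X$ to $Y$ satisfies
$$|\VR(X,Y)-\Vol(F)|\leq9v_3E(F)+480\,\eu.$$
\end{thm}
\begin{proof}
Suppose first that $S$ is closed, but allow $X,Y\in\mathcal T_\sigma$.
Apply Proposition \ref{prop.slab} to $F$, and let $X',Y'\in\T$ be represented by $J_0',J_1'$.
Let $F'$ be the slab from $X'$ to $Y'$ given by Lemma \ref{lem.core}.
Apply (2) to one of $F,F'$, and then apply (1) to the other with the resulting representation $\rho$.
We obtain $\rho$-equivariant random homotopies $\Phi$ and $\Phi'$.
By Lemmas \ref{lem.height} and \ref{lem.energy},
$$|\Vol(\Phi)-\Vol(\Phi')|\leq\sum_{i=0}^1|h(\Phi_i)-h(\Phi_i')|\leq3v_3\bigl(3E(F)+3E(F')+2\epsilon\bigr).$$
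Doing this in both orders, we get
$$|\Vol(F)-\VC(X',Y')|\leq9v_3E(F)+144\pi v_3\eu+(6v_3+2)\epsilon.$$
Now use Theorem \ref{thm.VC} and let $\epsilon\to0$.
The claim follows from the continuity of $\VR$ and $144\pi v_3+6\pi<480$.

If $S$ has punctures, apply this to the slab from $X^+$ to $Y^+$ formed by two copies of $F$.
By \eqref{eq.double}, every term of the inequality is doubled.
\end{proof}

\begin{rmk}
Lemma \ref{lem.core} and Theorem \ref{thm.compare} give $|\VR-\VC|\leq940\,\eu$ for punctured surfaces as well.
Such a comparison is noted as missing in \cite[\S 3]{MM2}.
\end{rmk}

\section{The distance $d_R$ and translation lengths}\label{sec.dist}
\subsection{The rough triangle inequality}
\begin{proof}[Proof of Theorem \ref{thm.triangle}]
Suppose that $S$ is closed, and let $\epsilon>0$.
Take the slabs of Lemma \ref{lem.core} from $X$ to $Z$, from $X$ to $Y$, and from $Y$ to $Z$.
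Proposition \ref{prop.slab}(2) for the first gives a representation $\rho$ and a random homotopy $\Phi$.
Proposition \ref{prop.slab}(1) for the other two, with this $\rho$, gives $\Phi'$ and $\Phi''$.
By Lemma \ref{lem.height},
\begin{align*}
&\VC(X,Z)-\VC(X,Y)-\VC(Y,Z)-3\epsilon\\
&\qquad\leq\Vol(\Phi)-\Vol(\Phi')-\Vol(\Phi'')\\
&\qquad=\bigl(h(\Phi'_0)-h(\Phi_0)\bigr)+\bigl(h(\Phi''_0)-h(\Phi'_1)\bigr)+\bigl(h(\Phi_1)-h(\Phi''_1)\bigr).
\end{align*}
Lemma \ref{lem.energy} applies to the three brackets at $X$, $Y$ and $Z$ respectively.
Each of the six ends occurs once, so the sum is at most $9v_3(48\pi\eu+\epsilon)$.
Letting $\epsilon\to0$ and using Theorem \ref{thm.VC}, we obtain
$$\VR(X,Z)-\VR(X,Y)-\VR(Y,Z)\leq(432\pi v_3+12\pi)\eu<1500\,\eu.$$

By continuity, this holds on all of $\hatT$.
For a punctured surface we apply it to $X^+,Y^+,Z^+$ and use \eqref{eq.double}.
Taking the supremum over $Z$ gives the upper bound on $d_R(X,Y)$, and the choice $Z=Y$ gives the lower bound.
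\end{proof}

\begin{prop}\label{prop.sharp}
There is $a>0$ such that $\sup(d_R-\VR)\geq a\,\eu$ for every closed $S$.
\end{prop}
\begin{proof}
By \cite[\S 7.1]{Mas1}, in genus two there are $X,Y,Z$ with
$$2a:=\VR(X,Z)-\VR(X,Y)-\VR(Y,Z)>0.$$
The surface $S$ covers the surface of genus two with degree $\eu/2$.
By \eqref{eq.var}, lifting complex structures multiplies $\VR$ by the degree.
\end{proof}

\subsection{Volume of mapping tori}
We begin with pseudo-Anosov maps, on closed or punctured surfaces.

\begin{prop}\label{prop.pA}
Let $\phi\in\mcg$ be pseudo-Anosov, and let $X_0\in\T$ be the conformal structure of a minimal fiber of $M(\phi)$.
Then for every integer $m\geq0$,
$$|\VR(X_0,\phi^mX_0)-m\,\Vol(M(\phi))|\leq595\,\eu.$$
\end{prop}
\begin{proof}
By Theorem \ref{thm.minimal}, after changing the metric by an isotopy we may assume that the minimal fiber is $S\times\{0\}$.
In the infinite cyclic cover $N=S\times\R$, the surface $S\times\{m\}$ is a translate of $S\times\{0\}$, and its conformal structure represents $\phi^mX_0$.
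Hence $F(x,t):=(x,mt)$ is a slab from $X_0$ to $\phi^mX_0$ of volume $m\,\Vol(M(\phi))$.
Its ends are conformal, so $E(F)$ is twice the area of the fiber, which gives $E(F)\leq4\pi\eu$.
Now apply Theorem \ref{thm.compare}, noting that $36\pi v_3<115$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.axis}]
As $M(\psi^{-1})$ is homeomorphic to $M(\psi)$, their volumes are equal, and we denote the common value by $V$.
By the Nielsen--Thurston classification, $\psi$ preserves a possibly empty multicurve $\sigma$ such that the first return map to each component of $S\setminus\sigma$ is periodic or pseudo-Anosov.

Consider a cycle of components $\Sigma_j=\psi^j\Sigma_0$, $0\leq j<k$, with first return map $\phi=\psi^k|_{\Sigma_0}$.
The number $V$ is the sum of $\Vol(M(\phi))$ over all cycles, the periodic ones contributing zero.
If $\phi$ is pseudo-Anosov, let $X_0\in\mathcal T(\Sigma_0)$ be as in Proposition \ref{prop.pA}.
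If $\phi$ is periodic, let $X_0$ be a fixed point of $\phi$.
Doing this for every cycle, we define $W\in\mathcal T_\sigma$ by $W_{\Sigma_j}:=\psi^jX_0$.

Let $n\geq0$, and write $n+j=km_j+i$ with $0\leq i<k$.
Then $\psi^n$ carries $\Sigma_j$ to $\Sigma_i$, and $(\psi^nW)_{\Sigma_i}=\psi^i\phi^{m_j}X_0$.
By Lemma \ref{lem.add}, the cycle contributes
$$\sum_{j=0}^{k-1}\VR(X_0,\phi^{m_j}X_0)$$
to $\VR(W,\psi^nW)$.
This is zero if $\phi$ is periodic.
Otherwise it is within $595\,k|\chi(\Sigma_0)|$ of $n\,\Vol(M(\phi))$, because $\sum_jm_j=\sum_j\lfloor(n+j)/k\rfloor=n$.
Summing over the cycles, we obtain $|\VR(W,\psi^nW)-nV|\leq595\,\eu$.

Recall that $\VR$ is Lipschitz for the WP distance, and that $\psi$ is a WP isometry.
So any $X_\psi\in\T$ sufficiently close to $W$ satisfies
$$\bigl|\VR(X_\psi,\psi^nX_\psi)-|n|V\bigr|\leq600\,\eu$$
for all $n\geq0$.
The same holds for $n<0$ by the symmetry and invariance of $\VR$.
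Theorem \ref{thm.triangle} now gives
$$-600\,\eu\leq d_R(X_\psi,\psi^nX_\psi)-|n|V\leq2100\,\eu.$$
This proves \eqref{eq.TL} for $\psi^{\pm1}$ at $X_\psi$, and hence at every $X$ by the triangle inequality for $d_R$.
The sequences $d_R(X,\psi^{\pm n}X)$, $n\geq1$, are subadditive, so the limits are infima.
Therefore
\begin{equation}\label{eq.lower}
d_R(X,\psi^nX)\geq|n|V\quad\text{for all }X\in\T\text{ and }n\in\Z,
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.one}]
By \eqref{eq.lower} and Theorem \ref{thm.triangle}, we have $\VR(X,\psi X)\geq\Vol(M(\psi))-1500\,\eu$ for every $X$.
The upper bound follows from $\VR\leq d_R$ and Theorem \ref{thm.axis}.
\end{proof}

Reducible mapping classes reveal the following feature of $d_R$.

\begin{coro}\label{cor.cat}
Let $S$ be closed.
There is no map $f$ from $\T$ to a CAT(0) space such that $d(f(X),f(Y))-d_R(X,Y)$ is bounded.
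In particular, neither $d_R$ nor its symmetrization is CAT(0).
\end{coro}
\begin{proof}
Let $\alpha,\beta\in\mcg$ be copies of the same pseudo-Anosov map, supported on two disjoint one-holed tori.
They commute.
The mapping tori of $\alpha$ and $\beta$ have the same volume $v>0$, and those of $\alpha\beta$ and $\alpha^{-1}\beta$ have volume $2v$.
Consider the quadrilateral with vertices $X,\alpha^nX,\alpha^n\beta^nX,\beta^nX$.
By \eqref{eq.TL}, its sides have length $nv+o(n)$ and its diagonals have length $2nv+o(n)$, in either direction.

In a CAT(0) space, the sum of the squares of the diagonals is at most the sum of the squares of the sides, by the four point condition \cite[II.1.11]{BH}.
This would give $8v^2\leq4v^2$, a contradiction.
\end{proof}

\subsection{Volume horofunctions}
Let $S$ be closed and fix $b\in\T$.
The \emph{volume horofunction} at $Z$ is $\nu_Z:=\VR(\cdot,Z)-\VR(b,Z)$.
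Masai's compactification $\Tvh$ is the closure, under pointwise convergence, of the set of pairs $(\nu_Z,q_Z)$.
The ``direction'' $q_Z$ is included in \cite{Mas1} to ensure that $\T$ is embedded.
It turns out that it can be omitted.
For the once-punctured torus, compare \cite[Lemma 3.6]{MM2}.

Let $\mathcal H_V$ and $\mathcal H_d$ be the closures, under pointwise convergence, of the families $\{\nu_Z\}$ and $\{d_R(\cdot,Z)-d_R(b,Z)\}$.
Both families vanish at $b$ and are uniformly Lipschitz for the WP distance, so both closures are compact and metrizable.

\begin{thm}\label{thm.cpt}
The projection $(\nu,q)\mapsto\nu$ is a homeomorphism from $\Tvh$ onto $\mathcal H_V$.
Moreover, every element of $\mathcal H_V$ is within $1500\,\eu$ of an element of $\mathcal H_d$ in the sup norm on $\T$, and conversely.
\end{thm}
\begin{proof}
The difference $q_Z-q_b$ is a holomorphic $1$-form on $\T$, since it is the difference of two holomorphic families of projective structures (see \cite{McM}).
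By Nehari's inequality, these forms are locally bounded uniformly in $Z$.
Hence the family $\{q_Z\}$ is equicontinuous, and pointwise convergence in its closure is locally uniform.
So the identity $d\nu_Z=-\mathrm{Re}\,q_Z$ of \eqref{eq.var} passes to the limit, and $d\nu=-\mathrm{Re}\,q$ for every $(\nu,q)\in\Tvh$.
Thus the projection is injective.
It is continuous and $\Tvh$ is compact, so it is a homeomorphism onto $\mathcal H_V$.

By Theorem \ref{thm.triangle}, the functions $\nu_Z$ and $d_R(\cdot,Z)-d_R(b,Z)$ differ by at most $1500\,\eu$.
The second claim follows by passing to subsequences along which both converge.
\end{proof}

\section{Questions}\label{sec.q}
Theorem \ref{thm.triangle} and Proposition \ref{prop.sharp} determine the order of the defect in the triangle inequality, but not its value.
\begin{question}
What is the supremum of $(d_R-\VR)/\eu$ over all surfaces and all pairs of points?
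\end{question}
Masai \cite[\S 8]{Mas1} asked whether $d_R$ is geodesic and whether pseudo-Anosov maps have axes.
We do not settle either question.
Theorem \ref{thm.axis} provides axes up to a uniform error, which suggests the following.
\begin{question}
Can any two points of $\T$ be joined by a path which is a $d_R$-geodesic up to an additive error of order $\eu$?
\end{question}
\begin{question}
For which $\psi$ is $\inf_Xd_R(X,\psi X)$ exactly $\Vol(M(\psi))$?
See \cite{MM2} for related numerical experiments.
\end{question}

\begin{thebibliography}{CHMR}
\bibitem[AB]{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960).
\bibitem[AST]{AST} I. Agol, P. Storm and W. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, J. Amer. Math. Soc. 20 (2007).
\bibitem[BF]{BF} F. Bertolotti and R. Frigerio, \emph{Length functions on mapping class groups and simplicial volumes of mapping tori}, arXiv:2205.10846.
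\bibitem[BBB]{BBB} M. Bridgeman, J. Brock and K. Bromberg, \emph{Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume}, Duke Math. J. 168 (2019).
\bibitem[BBP]{BBP} M. Bridgeman, K. Bromberg and F. Vargas Pallete, \emph{Convergence of the gradient flow of renormalized volume to convex cores with totally geodesic boundary}, arXiv:2105.01207.
\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[Br1]{Br1} J. Brock, \emph{The Weil--Petersson metric and volumes of 3-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. 16 (2003).
\bibitem[Br2]{Br2} J. Brock, \emph{Weil--Petersson translation distance and volumes of mapping tori}, Comm. Anal. Geom. 11 (2003).
\bibitem[BB]{BB} J. Brock and K. Bromberg, \emph{Inflexibility, Weil--Petersson distance, and volumes of fibered 3-manifolds}, Math. Res. Lett. 23 (2016).
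\bibitem[CHMR]{CHMR} P. Collin, L. Hauswirth, L. Mazet and H. Rosenberg, \emph{Minimal surfaces in finite volume noncompact hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. 369 (2017); numbering as in arXiv:1405.1324.
\bibitem[CHR]{CHR} P. Collin, L. Hauswirth and H. Rosenberg, \emph{Minimal surfaces in finite volume hyperbolic 3-manifolds $N$ and in $M\times S^1$, $M$ a finite area hyperbolic surface}, Amer. J. Math. 140 (2018).
\bibitem[DHM]{DHM} K. Delp, D. Hoffoss and J. Manning, \emph{Problems in groups, geometry, and three-manifolds}, preprint, 2015.
\bibitem[EM]{EM} D. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111, 1987.
\bibitem[EMM]{EMM} D. Epstein, A. Marden and V. Markovic, \emph{Quasiconformal homeomorphisms and the convex hull boundary}, Ann. of Math. 159 (2004).
\bibitem[FHS]{FHS} M. Freedman, J. Hass and P. Scott, \emph{Least area incompressible surfaces in 3-manifolds}, Invent. Math. 71 (1983).
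\bibitem[FP]{FP} R. Frigerio and C. Pagliantini, \emph{The simplicial volume of hyperbolic manifolds with geodesic boundary}, Algebr. Geom. Topol. 10 (2010).
\bibitem[Gr]{Gr} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982).
\bibitem[GMR]{GMR} C. Guillarmou, S. Moroianu and F. Rochon, \emph{Renormalized volume on the Teichm\"uller space of punctured surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017).
\bibitem[HS]{HS} J. Hass and P. Scott, \emph{The existence of least area surfaces in 3-manifolds}, Trans. Amer. Math. Soc. 310 (1988).
\bibitem[KM]{KM} S. Kojima and G. McShane, \emph{Normalized entropy versus volume for pseudo-Anosovs}, Geom. Topol. 22 (2018).
\bibitem[KS]{KS} K. Krasnov and J.-M. Schlenker, \emph{On the renormalized volume of hyperbolic 3-manifolds}, Comm. Math. Phys. 279 (2008).
\bibitem[Mas1]{Mas1} H. Masai, \emph{Compactification and distance on Teichm\"uller space via renormalized volume}, J. Math. Soc. Japan (2024); numbering as in arXiv:2108.06059.
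\bibitem[Mas2]{Mas2} H. Masai, \emph{A horofunction counterpart to Teichm\"uller distance}, arXiv:2512.23249.
\bibitem[MM1]{MM1} H. Masai and R. Matsuda, \emph{On the asymptotics of convex core volumes of once-punctured torus groups}, arXiv:2607.25319.
\bibitem[MM2]{MM2} H. Masai and R. Matsuda, \emph{Numerical analysis on one-dimensional Teichm\"uller spaces via renormalized volume}, arXiv:2612.08535.
\bibitem[Msr]{Masur} H. Masur, \emph{Extension of the Weil--Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. 43 (1976).
\bibitem[McM]{McM} C. McMullen, \emph{The moduli space of Riemann surfaces is K\"ahler hyperbolic}, Ann. of Math. 151 (2000).
\bibitem[Ru]{Ru} D. Ruberman, \emph{Mutation and volumes of knots in $S^3$}, Invent. Math. 90 (1987).
\bibitem[Sch]{Sch} J.-M. Schlenker, \emph{The renormalized volume and the volume of the convex core of quasifuchsian manifolds}, Math. Res. Lett. 20 (2013).
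\bibitem[So]{So} T. Soma, \emph{Bounded cohomology and topologically tame Kleinian groups}, Duke Math. J. 88 (1997).
\bibitem[Th]{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.
\bibitem[VP]{VP} F. Vargas Pallete, \emph{Additive continuity of the renormalized volume under geometric limits}, preprint, 2017.
\bibitem[Wo1]{Wol1} S. Wolpert, \emph{The hyperbolic metric and the geometry of the universal curve}, J. Differential Geom. 31 (1990).
\bibitem[Wo2]{Wol2} S. Wolpert, \emph{Families of Riemann surfaces and Weil--Petersson geometry}, CBMS Regional Conf. Ser. in Math. 113, 2010.
\end{thebibliography}
\end{document}
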